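\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\gyr}{\mathfrak a}
\newcommand{\rgyr}{\mathfrak a^{\mathrm R}_{\mathrm Z}}
\newcommand{\jw}{\bar{\mathfrak a}_{\mathrm Z,1}}
\newcommand{\bare}{\mathsf m}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\title{\bfseries The $g-2$ in the neutral Electroweak model with cutoff:\\
a short proof by a self-energy recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
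\maketitle

\begin{abstract}
A theorem of Mastropietro and Bianchessi compares the anomalous gyromagnetic
factor of the neutral Electroweak model with a momentum cutoff to the
Jackiw--Weinberg formula, with a non-perturbative error bound. We give a short
proof. It consists of one recursion for the self-energy in an external field,
and needs no Gallavotti--Nicol\`o trees, localization operators or running
couplings. The Dyson equation controls the scales above the boson mass, and
parity and the Schwarz lemma give the dominance of the lowest order. The proof
works under a weaker condition on the coupling. It also exhibits two terms,
absent from the original analysis, which determine how the renormalization
conditions have to be read.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{The anomalous gyromagnetic factor}

Dirac's equation gives a spin-$1/2$ particle the gyromagnetic factor $g=2$, and
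interactions produce an anomaly $\gyr=(g-2)/2$. Its leading electromagnetic part
was found by Schwinger~\cite{Sch}. Its leading weak part was found by Jackiw and
Weinberg~\cite{JW}, and by Altarelli, Cabibbo and Maiani~\cite{ACM}. For a
fermion of mass $m$ that exchanges a neutral boson of mass $M\gg m$, with vector
coupling $\lambda$ and axial coupling $\kappa\lambda$, the result is
\begin{equation}\label{JW}
\jw=\frac{m^2}{M^2}\,\frac{\lambda^2}{4\pi^2}\,\frac{1-5\kappa^2}{3}.
\end{equation}
This is the first term of a series that is not expected to converge, so the
computation says nothing about the terms left out. With an ultraviolet cutoff
the model can be defined non-perturbatively, and one can ask for a bound on them.

A first bound was announced by Mastropietro~\cite{M24}, and the theorem recalled
below is due to Mastropietro and Bianchessi~\cite{MB}. Their argument uses a
Gallavotti--Nicol\`o tree expansion, localization operators of higher order than
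power counting requires, projections on the massless theory, and a flow of
running couplings. Tree expansions are also the tool of the related work on the
chiral anomaly~\cite{BMP}. The proof given here dispenses with all of these and
uses no lemma of~\cite{MB}. The one result from constructive field theory that
we quote is the Brydges--Battle--Federbush formula, together with Gram's
inequality.

\subsection{The regularized neutral Electroweak model}

We take the model of~\cite{MB}, with the boson integrated out. Spacetime is the
Euclidean torus of side $L$ in four dimensions, and the cutoff is $\Lambda=2^N$.
The function $\chi_0$ is smooth and rotation invariant, with $\chi_0(k)=1$ for
$|k|\le1$ and $\chi_0(k)=0$ for $|k|\ge2$. We put $\chi_h(k)=\chi_0(2^{-h}k)$.
With $\sigma_\pm=(1,\mp i\sigma_1,\mp i\sigma_2,\mp i\sigma_3)$, and for a pair
$Z=(Z^+,Z^-)$, let
\[
\gamma_Z^\mu=\begin{pmatrix}0&Z^+\sigma_+^\mu\\ Z^-\sigma_-^\mu&0\end{pmatrix},
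\qquad \gamma^\mu=\gamma^\mu_{(1,1)},\qquad
\gamma^5=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\Upsilon^\mu=\gamma^\mu(1-\kappa\gamma^5).
\]
The bare parameters are $Z^\pm$, $Z^{J,\pm}$ and the block diagonal mass matrix
$\bare=\diag(m^+,m^-)$. We write $\gamma_J^\mu$ for $\gamma^\mu_{Z^J}$. The
fermion and boson propagators have Fourier coefficients
\[
\hat g(k)=\chi_N(k)\,(ik_\mu\gamma_Z^\mu+\bare)^{-1},\qquad
\hat v(k)=\frac{\chi_N(k)}{k^2+M^2},
\]
and the interaction is
\[
V(\psi)=-\frac{\lambda^2}{2}\int dx\,dy\;j^\nu(x)\,v(x-y)\,j^\nu(y),\qquad
j^\nu=\psi^+\Upsilon^\nu\psi^- .
\]
Let $\PP_C$ be the Grassmann Gaussian integration with
$\int\PP_C(d\psi)\,\psi^-(x)\psi^+(y)=C(x,y)$. Let $\langle\cdot\rangle$ be the
normalized expectation for $\PP_g(d\psi)\exp(V+\int\psi^+J\psi^-)$, where
$J(x)=\gamma_J^\mu J_\mu(x)$, and let $S(x,y)=\langle\psi^-(x)\psi^+(y)\rangle$.
The two-point and vertex functions are, at $J=0$,
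\begin{equation}\label{corr}
\hat S(k)=\int dx\,e^{-ikx}S(x,0),\qquad
\hat{\mathfrak I}^\mu(p',p)=\int dx\,dy\,e^{-ip'x+ipy}\,
\frac{\delta S(x,y)}{\delta J_\mu(0)} .
\end{equation}
Where $\chi_N(p')\chi_N(p)\ne0$, the amputated vertex is
$\hat\Gamma^\mu(p',p)=\hat S(p')^{-1}\hat{\mathfrak I}^\mu(p',p)\hat S(p)^{-1}$.
The \emph{renormalization conditions} ask that in infinite volume, for some
$\theta>0$,
\begin{equation}\label{RC}
\hat S(k)=\frac1{i\slashed k+m}\Bigl(1+O\bigl[(P/\Lambda)^\theta\bigr]\Bigr),
\qquad
\hat\Gamma^\mu(p',p)=\gamma^\mu+O\bigl[(P/\Lambda)^\theta\bigr].
\end{equation}
Here $P$ is the largest of $m$ and the moduli of the momenta involved.

\subsection{The regularized gyromagnetic factor}

Let $p_z=(z,0,0,0)$ and let $a,b,c$ run over $1,2,3$. Define two linear
functionals of $\hat\Gamma$, which is evaluated at $p'=p=p_z$:
\begin{align*}
\cQ(z)&=6\tr\bigl[(1+\gamma^0)\hat\Gamma^0\bigr],\\
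\cN(z)&=z\,\epsilon_{abc}\tr\bigl[\gamma^5(1+\gamma^0)
(\partial_{p'}-\partial_p)^a\hat\Gamma^b\,\gamma^c\bigr]
+2\tr\bigl[\gamma^a\hat\Gamma^a\bigr]-\cQ(z).
\end{align*}
The orientation is $\tr[\gamma^5\gamma^0\gamma^a\gamma^b\gamma^c]=4\epsilon_{abc}$,
which is the one that gives the one-loop integrand of~\cite{MB}. The definition
of~\cite{MB}, with their $K=4$, is
\begin{equation}\label{adef}
\rgyr=\sum_{n=0}^4\frac{(im)^n}{n!}\,\mathcal A^{(n)}(0),\qquad
\mathcal A=\cN/\cQ .
\end{equation}

Throughout, $\kappa$ is real, $M>10m$ and $\Lambda\ge2M$. The constants in
$O(\cdot)$ and $\lesssim$ depend only on $\kappa$ and $\chi_0$, except
in~\eqref{RC}, which is discussed below. The main theorem of~\cite{MB} is the
following.

\begin{theorem}\label{main}
Let $5\kappa^2\ne1$. There are $C_0,\dots,C_3>0$, independent of
$m,M,\Lambda,\lambda$, with the following property. If
\[
\lambda^2\le C_0^{-1}\,(M^2/\Lambda^2)\,\log^{-2}(M/m)\,\log^{-2}(\Lambda/M),
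\]
then, for suitable real bare parameters, the correlations~\eqref{corr} converge
as $L\to\infty$, the limit satisfies~\eqref{RC}, and $\rgyr=\jw(1+R_\lambda)$ with
\begin{equation}\label{Rbound}
|R_\lambda|\le C_1\frac{m^2}{M^2}+C_2\frac{M^2}{\Lambda^2}
+C_3\frac{\lambda^2\Lambda^2}{M^2}\log^4\Bigl(\frac Mm\Bigr)
\log^4\Bigl(\frac\Lambda M\Bigr).
\end{equation}
More precisely, both errors in~\eqref{RC} are $O(\min\{1,P/M\})$.
\end{theorem}

Two of these assumptions are tacit in~\cite{MB}. For $5\kappa^2=1$ the right side
of~\eqref{JW} vanishes, and as $\Lambda/M\to1$ the hypothesis no longer restricts
$\lambda$. The last sentence of the theorem gives~\eqref{RC} with a uniform
constant and $\theta=1/\log_2(\Lambda/M)$. It also gives~\eqref{RC} with
$\theta=1$ and a constant proportional to $\Lambda/M$.

We deduce Theorem~\ref{main} from a sharper statement. Put
\[
u=\lambda^2\Lambda^2/M^2,\qquad \ell=\log(\Lambda/m),\qquad
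\ell_M=\log(\Lambda/M).
\]

\begin{theorem}\label{sharp}
There is $c>0$ such that, if $0\le u<c/\ell$, then for suitable real bare
parameters the correlations~\eqref{corr} converge as $L\to\infty$, and
\begin{gather}
\hat S(k)=\frac{1}{i\slashed k+m}\Bigl(1+O\Bigl(\frac{|k|}{\Lambda}\Bigr)\Bigr),
\label{Ssharp}\\
|\hat\Gamma^\mu(p',p)-\gamma^\mu|\lesssim u\,\frac{|p|+|p'|}{\Lambda}
+u\min\Bigl\{1,\frac{|p'-p|^2}{M^2}\Bigr\},\label{Gsharp}\\
\rgyr=\frac{m^2}{M^2}\frac{\lambda^2}{4\pi^2}\Bigl[\frac{1-5\kappa^2}{3}
-(1-3\kappa^2)\frac{m^2}{M^2}\log\frac{M^2}{m^2}
+O\Bigl(\frac{m^2}{M^2}+\frac{M^2}{\Lambda^2}+u\,\ell^{5/2}\Bigr)\Bigr].
\label{asharp}
\end{gather}
\end{theorem}

Two terms here have no counterpart in~\cite{MB}, and neither is an artifact of
the method.
\begin{itemize}
\item The last term of~\eqref{Gsharp} comes from a fermion loop attached by one
boson line. Because of it, $\theta$ and the constant in~\eqref{RC} cannot
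\emph{both} be independent of $\Lambda/M$, for bare parameters near the free ones
(Remark~\ref{optimal}). The statement in~\cite{MB} leaves this dependence open.
We do not claim the fully uniform version.
\item The logarithm in~\eqref{asharp} is a one-loop term, already contained in
the Feynman parameter integral of~\cite[Section 4.6]{MB}. With the normalization
of Theorem~\ref{sharp}, the first term of~\eqref{Rbound} needs an extra factor
$\log(M/m)$ unless $3\kappa^2=1$. We obtain~\eqref{Rbound} as it stands by
changing the normalization of the field by a factor $1+O(m/M)$, which the
precision of~\eqref{RC} in Theorem~\ref{main} allows.
\end{itemize}

\subsection{Sketch of the proof}

We lower an infrared cutoff from $\Lambda$ to $m$ in dyadic steps. At each step
we move \emph{everything} that is quadratic in $\psi$, including its dependence
on $J$, into the propagator. What remains has degree at least four and is
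irrelevant, so nothing has to be subtracted. The step on scale $2^h$ changes the
self-energy by $O(u\,8^h/\Lambda^2)$, and this change is analytic for
$|J|,|\bare|\lesssim2^h$.

The term linear in $J$ is the change of the vertex, which is therefore
$O(u\,4^h/\Lambda^2)$. Its first momentum derivatives at zero vanish when
$\bare=0$. Hence, by the Schwarz lemma, every scale contributes
$O(u\,m^2/\Lambda^2)=O(\lambda^2m^2/M^2)$ to~\eqref{adef}. This holds for complex
$u$, so a second use of the Schwarz lemma separates the lowest order from the rest.

The scales above $M$ need one more idea. The interaction has range $1/M$, so a
momentum derivative may cost $1/M$ there instead of $2^{-h}$. (The bound on the
quartic vertex in the proof of~\cite[Theorem 2]{MB} uses a weight on the length
$1/\Lambda$, and is not uniform in $\Lambda/M$.) The Dyson equation makes up for
this loss. It exhibits one boson line inside a loop, where that line can be
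estimated in $L^2$ instead of $L^1$.

The ingredients have precedents. Moving the whole self-energy into the
propagator is a device from the theory of Fermi liquids~\cite{BGM,Sal}. Our bound
for one step is that of Salmhofer and Wieczerkowski~\cite{SW}, with weights as
in~\cite{GMR}. We write the Dyson equation in Hedin's form~\cite{Hed}. Identities
of this type improve the ultraviolet power counting of two-dimensional models
in~\cite{Les,M07,BFM}; see also~\cite{FMR}, where the weight is on the scale of
the boson mass. That rotations and chiral symmetry are responsible for the factor
$m^2/M^2$ is the observation of~\cite{M24,MB}.

\subsection{Open problems and remarks}

Theorem~\ref{sharp} still needs $\lambda\Lambda/M$ to be small. Cutoffs
exponentially large in $1/\lambda^2$, a problem raised in~\cite{MB}, are out of
reach of this method, and so is a massless boson. We have not tried to optimize
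the powers of $\ell$.

Section~\ref{sec:RG} derives the recursion and the Dyson equation.
Section~\ref{sec:bounds} bounds the recursion and removes the volume cutoff.
Section~\ref{sec:eval} fixes the bare parameters and evaluates $\rgyr$.

\section{Renormalization Group analysis}\label{sec:RG}

\subsection{Multiscale decomposition}

From now on $\Lambda=1$, so that $N=0$ and $\lambda^2=uM^2$. We take $L\ge1/m$,
and we let $u$ and the bare parameters be complex.

The propagators vanish for $|k|\ge2$, so only momenta $|p'-p|\le4$ of the source
enter~\eqref{corr}. The integrands of $V$ and of the source term thus have
frequencies at most $8$, and the integrals \emph{equal} their Riemann sums on any
periodic lattice of spacing $a\le1/2$. We fix $a\in[1/4,1/2]$ with $L/a$ odd, and
write $\int dx$ for $a^4\sum_x$. The correlations are unchanged, and there are
now finitely many variables. We allow $J(x)$ to be any $4\times4$ matrix, and
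regard functions of $J$ as power series at $J=0$. Kernels are multiplied as
matrices in position and spin, and $\psi^+K\psi^-$ includes the integrations.

Define $h^\star<h_M\le0$ by $5m\le2^{h^\star}<10m$ and $M\le2^{h_M}<2M$. Set
\[
\hat g_h=(1-\chi_h)\,\hat g\quad(h^\star<h\le1),\qquad g_{h^\star}=g,\qquad
c_h=g_h-g_{h+1}\quad(h^\star\le h\le0).
\]
Then $g_1=0$, and there are $O(\ell)$ scales. On scale $h$ the parameters
$(Z,\bare)$ range over
\begin{align*}
\cD_h&=\{|Z^\pm-1|<\tfrac14,\ |m^\pm|<\tfrac14\,2^h\}\qquad(h>h^\star),\\
\cD_{h^\star}&=\{|Z^\pm-1|<\tfrac14,\ |m^\pm/m-1|<\tfrac14\}.
\end{align*}
These domains increase with $h$, and $|m^\pm|<2^h/4$ on each of them.

\subsection{Single scale integration}

For an even polynomial $W$, let $[W]_C(\psi)$ be
$\log\int\PP_C(d\zeta)\,e^{W(\psi+\zeta)}$ with its $\psi$-independent term
removed. It is defined when the integral is nonzero at $\psi=0$, $J=0$. We have
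$[[W]_C]_{C'}=[W]_{C+C'}$. Also, if $1+CK$ is invertible and $C'=(1+CK)^{-1}C$,
\begin{equation}\label{square}
[W-\psi^+K\psi^-]_C=-\psi^+K(1+CK)^{-1}\psi^-
+[W]_{C'}\bigl(\psi^+(1+KC)^{-1},\,(1+CK)^{-1}\psi^-\bigr).
\end{equation}
This follows by completing the square when $C$ is invertible, and by continuity
otherwise.

Let $-\psi^+T\psi^-$ be the quadratic part of $[V+\psi^+J\psi^-]_C$. The
\emph{self-energy} of $C$ is $\Sigma=T(1-CT)^{-1}$, a rational function of $C$ and
$J$. The two-point function of the model with $C$ in place of $g$ is
\begin{equation}\label{S}
S=C-CTC=(1+C\Sigma)^{-1}C .
\end{equation}
Apply~\eqref{square} with $K=\Sigma$. It shows that a kernel $\Sigma$, with
$1+C\Sigma$ invertible, is the self-energy if and only if
\[
U=[V+\psi^+(J+\Sigma)\psi^-]_{(1+C\Sigma)^{-1}C}
\]
is defined and has no quadratic part. We write $\Sigma_h,S_h,U_h$ for these
objects when $C=g_h$, and put $\Delta_h=\Sigma_h-\Sigma_{h+1}$. At the start,
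$\Sigma_1=-J$ and $U_1=V$.

\begin{lemma}[Recursion]\label{rec}
Let $\Sigma=\Sigma_{h+1}$, and put
\[
\tilde S=(1+g_h\Sigma)^{-1}g_h,\qquad
G=(1+g_h\Sigma)^{-1}c_h\,(1+\Sigma g_{h+1})^{-1},\qquad
[U_{h+1}]_G=-\psi^+E\psi^-+U',
\]
where $U'$ has degree at least four in $\psi$. If these objects and
$(1-\tilde SE)^{-1}$ exist, then $\Sigma_h$ exists and
\begin{equation}\label{receq}
\Delta_h=E(1-\tilde SE)^{-1},\qquad
U_h=U'\bigl(\psi^+(1+\Delta_h\tilde S),\,(1+\tilde S\Delta_h)\psi^-\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Since $G=\tilde S-S_{h+1}$, we have
$[U_{h+1}]_G=[V+\psi^+(J+\Sigma)\psi^-]_{\tilde S}$. Let $K=E(1-\tilde SE)^{-1}$,
so that $K(1+\tilde SK)^{-1}=E$. Apply~\eqref{square} with $C=\tilde S$ and
$W=V+\psi^+(J+\Sigma+K)\psi^-$. The new covariance is
$C'=(1+g_h(\Sigma+K))^{-1}g_h$, and we find
$[W]_{C'}=U'(\psi^+(1+K\tilde S),(1+\tilde SK)\psi^-)$. This has no quadratic
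part, so $\Sigma+K=\Sigma_h$.
\end{proof}

\subsection{The Dyson equation}

Let $D^\nu_z$ be the derivative with respect to $J(z)$ in the direction
$\Upsilon^\nu$. The self-energy of any $C$ satisfies
\begin{equation}\label{dyson}
\begin{gathered}
\Sigma=-J+H+F,\qquad
H(x,y)=\lambda^2\delta(x-y)\int dz\,v(x-z)\,\Upsilon^\nu\langle j^\nu(z)\rangle,\\
F(x,y)=-\lambda^2\int dz\,v(x-z)\,\Upsilon^\nu\,(S\,D_z^\nu\Sigma)(x,y).
\end{gathered}
\end{equation}
Indeed, Gaussian integration by parts gives $S=C+CJS-\lambda^2CY$, with
\[
Y(x,y)=\int dz\,v(x-z)\,\Upsilon^\nu\langle j^\nu(z)\psi^-(x)\psi^+(y)\rangle .
\]
The last expectation is $\langle j^\nu(z)\rangle S+D^\nu_zS$, and
$D_z^\nu S=-S(D^\nu_z\Sigma)S$. Comparison with $S=C-C\Sigma S$
proves~\eqref{dyson} for invertible $C$. The general case follows by continuity.
We write $H_h,F_h$ when $C=g_h$.

\subsection{Symmetries}

For a translation invariant kernel $K$, let $K^{(n)}$ be its part of degree $n$
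in $J$. We define $\hat K^{(0)}(k)$ and $\hat K^{(1)\mu}(p',p)$ as
in~\eqref{corr}, with $J=\gamma_J^\mu J_\mu$. We do so for all real momenta, by
summing over the cube centered at the origin. By~\eqref{S}, for momenta in the
dual lattice of modulus at most $2$,
\begin{equation}\label{ident}
\hat S=(1+\hat g\hat\Sigma)^{-1}\hat g\quad\text{with}\quad
\hat\Sigma=\hat\Sigma^{(0)}_{h^\star},\qquad\qquad
\hat\Gamma^\mu=-\hat\Sigma_{h^\star}^{(1)\mu}.
\end{equation}
We use these formulas to define $\hat\Sigma$ and $\hat\Gamma$ for other momenta.

\begin{lemma}\label{sym}
Let $K$ be one of $\Sigma_h,\Delta_h,H_h,F_h$.
\begin{enumerate}
\item[(a)] $\hat K^{(0)}(0)$ is a combination of $1$ and $\gamma^5$. Each of
$i\partial_\mu\hat K^{(0)}(0)$ and $\hat K^{(1)\mu}(0,0)$ is a combination of
$\gamma^\mu$ and $\gamma^\mu\gamma^5$. The coefficients are real if the
parameters are real.
\item[(b)] $H_h^{(0)}=0$, and $\hat H_h^{(1)}$ is an even function of $p'-p$ alone.
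\item[(c)] If $h>h^\star$ and $\bare=0$, then $K^{(0)}$ is odd and $K^{(1)}$ is
even under the reflection of all points.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app}.

\section{Bounds on the recursion}\label{sec:bounds}

\subsection{Norms and single scale bounds}

Let $\nu_h=\min\{2^h,M\}$ and $w_h(x)=(1+\nu_h|x|)^5$, where $|x|$ is the distance
to the origin on the torus. The constant $r>0$ below is fixed after
Lemma~\ref{prop}.

\begin{defn}
Let $W=\sum_XW_XX$ be translation invariant, where $X$ runs over the monomials in
$\psi^\pm_\alpha(x)$ and $J_{\alpha\beta}(x)$. If $X$ has degrees $n_\psi,n_J$ and
its points form a set of diameter $\diam X$, put
\[
\|W\|_{h,\rho}=L^{-4}\sum_X|W_X|\,(1+\nu_h\diam X)^5\,\rho^{n_\psi}\,(r2^h)^{n_J}.
\]
For a kernel, $\|K\|_h=\|\psi^+K\psi^-\|_{h,1}$ and
$|K^{(n)}|_h=(r2^h)^{-n}\|K^{(n)}\|_h$.
\end{defn}

Thus $|K^{(n)}|_h$ is the weighted $L^1$ norm with one point fixed. The norms
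increase with $h$ and $\rho$. The weight is submultiplicative on intersecting
sets, so $\|KK'\|_h\le\|K\|_h\|K'\|_h$. For the same reason, if
$\|K\|_h,\|K'\|_h\le t$,
\begin{equation}\label{subst}
\|W(\psi^+(1+K'),(1+K)\psi^-)\|_{h,\rho}\le\|W\|_{h,(1+t)\rho}.
\end{equation}
We say that $C$ has \emph{Gram constant} $\beta$ if its entries are scalar
products of vectors of norm at most $\beta$, one for the row and one for the
column.

\begin{lemma}[Propagator bounds]\label{prop}
There is a constant $b$ such that, on $\cD_h$ and for $g'\in\{g_h,g_{h+1}\}$:
\begin{enumerate}
\item[(a)] $\|c_h\|_h,\|g'\|_h\le b2^{-h}$, and $c_h$ has Gram constant
$\beta_h=(b8^h)^{1/2}$.
\item[(b)] $\|V\|_{1,\rho}\le b|u|\rho^4$ and $\|v\|_{L^2}^2\lesssim\ell_M$.
\item[(c)] If $K$ is independent of $J$, $\int K(y)\,dy=0$ and $i\ge h$, then
$\|g'K\|_h+\|Kg'\|_h\lesssim\ell\,\nu_i^{-1}\|K\|_i$.
\end{enumerate}
\end{lemma}

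\begin{proof}
The inverse of $ik_\mu\gamma^\mu_Z+\bare$ is a matrix linear in $(k,\bare)$,
divided by $Z^+Z^-k^2+m^+m^-$. On the support of $\hat c_h$ this denominator has
modulus $\gtrsim4^h$. For $h>h^\star$ this is because $|k|\ge2^h$ and the first
term dominates. For $h=h^\star$ it is because its real part is at least
$\frac7{16}(k^2+m^2)$. So $|\partial^n\hat c_h|\lesssim2^{-(n+1)h}$ for $n\le15$,
with support in $|k|\le2^{h+2}$. Integration by parts and Poisson summation give
\begin{equation}\label{decay}
|c_h(x)|+2^{-h}|\nabla c_h(x)|\lesssim8^h(1+2^h|x|)^{-10}
\end{equation}
on the continuum torus. The Fourier series is a Gram representation with
$\beta^2\le L^{-4}\sum_k|\hat c_h(k)|\lesssim8^h$. Since $g_h=\sum_{j\ge h}c_j$,
this proves (a).

Cutting $\hat v$ at the scales $j\ge h_M$ gives, in the same way, pieces bounded
by $4^j(1+2^j|x|)^{-10}$. Hence $\int w_1|v|\lesssim M^{-2}$. With Plancherel's
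identity this proves (b).

For $j\ge h$, \eqref{decay} and $\nu_h\le2^j$ give
\[
\int dx\,w_h(x)\,|c_j(x-y)-c_j(x)|\lesssim w_h(y)\min\{|y|,2^{-j}\}
\le2|y|(1+\nu_h|y|)^4\le2\nu_i^{-1}w_i(y).
\]
Integrating against $|K(y)|$ and summing over $j$ proves (c).
\end{proof}

We fix $r=1/(128b)$. Then $\|J\|_h=16r2^h$, so $\|g'J\|_h,\|Jg'\|_h\le1/8$.

The result we quote is~\cite[Theorem 3 and Lemmas 5--8]{SW}. It says that the
$n$-th cumulant of an even polynomial $W(\zeta)$ under $\PP_C$ is
\begin{equation}\label{BBF}
\sum_{\mathcal T}\int d\mu_{\mathcal T}(t)\int\PP_{t\otimes C}(d\zeta_1\cdots d\zeta_n)
\prod_{\{i,j\}\in\mathcal T}\partial_{ij}\ \prod_{i=1}^nW(\zeta_i).
\end{equation}
The sum is over trees on $\{1,\dots,n\}$. The operator $\partial_{ij}$ contracts
one field of $\zeta_i$ with one of $\zeta_j$ through $C$, in all possible ways.
Each $\mu_{\mathcal T}$ is a probability measure on positive semidefinite matrices
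with unit diagonal. If $C$ has Gram constant $\beta$, the integral of a monomial
of degree $f$ under $\PP_{t\otimes C}$ has modulus at most $\beta^f$.

\begin{lemma}[One step]\label{step}
Let $G=(1+K)c_h(1+K')$ with $\|K\|_h,\|K'\|_h\le1$. If $U$ is even and
$\xi=16^{-h}\|U\|_{h,\rho+6\beta_h}<1$, then $[U]_G$ is defined and
\[
\|[U]_G\|_{h,\rho}\le(1-\xi)^{-1}\|U\|_{h,\rho+6\beta_h}.
\]
\end{lemma}

\begin{proof}
We integrate $e^W$ with $\PP_{c_h}(d\zeta)$, where
$W=U(\psi^++\zeta^+(1+K'),\,\psi^-+(1+K)\zeta^-)$. Let $\|W\|$ be the norm that
counts $\rho$ for each $\psi$ and $3\beta_h$ for each $\zeta$. As
in~\eqref{subst}, $\|W\|\le\|U\|_{h,\rho+6\beta_h}$. The first cumulant has norm
at most $\|W\|$.

For $n\ge2$, fix in~\eqref{BBF} a tree with degrees $d_i$, and monomials with
$f_i$ fields $\zeta$. The tree lines can be attached in at most
$\prod_if_i!/(f_i-d_i)!$ ways. The remaining fields give at most
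$\prod_i\beta_h^{f_i-d_i}=\beta_h^{-2(n-1)}\prod_i\beta_h^{f_i}$. The weight is at
most the product of the weights of the monomials and of the tree lines. Summing
over positions from the leaves inwards therefore gives a factor $\|c_h\|_h$ per
line. There are $(n-2)!/\prod_i(d_i-1)!$ trees with these degrees, and
\[
\sum_{d\ge1}\frac{f!}{(f-d)!\,(d-1)!}=f2^{f-1}\le3^f .
\]
So the $n$-th cumulant divided by $n!$ has norm at most
$(\|c_h\|_h/\beta_h^2)^{n-1}\|W\|^n\le\xi^{n-1}\|W\|$. This includes its
$\psi$-independent part. The cumulant series thus converges, and the integral,
being its exponential, is nonzero.
\end{proof}

\begin{lemma}[Scales above $M$]\label{uv}
Let $h\ge h_M$. Suppose that $\|\Sigma_hg_h\|_h\le1/2$ and
$|(\Sigma_h+J)^{(n)}|_h\le1$ for $n=1,2$. Then $\Sigma_h^{(0)}=F_h^{(0)}$, and
\[
|F_h^{(0)}|_h\lesssim|u|M^2\ell_M^{1/2},\qquad
|F_h^{(1)}|_h\lesssim|u|M^2\ell_M^{3/2}.
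\]
\end{lemma}

\begin{proof}
The identity follows from Lemma~\ref{sym}(b). We drop the index $h$ on $\Sigma$,
$S$ and $F$. In~\eqref{dyson}, the product $S\,D^\nu_z\Sigma$ equals
$S^{(0)}D^\nu_z\Sigma^{(1)}$ at order zero in $J$. At order one it equals
\[
S^{(0)}D_z^\nu\Sigma^{(2)}-S^{(0)}\Sigma^{(1)}S^{(0)}D^\nu_z\Sigma^{(1)},
\qquad\text{where}\quad S^{(0)}=g_h(1+\Sigma^{(0)}g_h)^{-1}.
\]
Each term is a chain made of one or two propagators $g_h$ and of kernels whose
weighted $L^1$ norms are $O(1)$. The line $v(x-z)$ closes it into a loop.

Distribute the weight along the chain, and fix the relative positions inside the
bounded kernels. Then $x-z$ is a constant plus the sum of the displacements of
the propagators. Put $\phi=w_h|g_h|$. By Cauchy--Schwarz, the integral over these
displacements is at most $\|v\|_{L^2}\|\phi\|_{L^2}$ for one propagator, and at
most $\|v\|_{L^2}\|\phi*\phi\|_{L^2}$ for two. By~\eqref{decay}, $w_hc_j$ has
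$L^1$ norm $O(2^{-j})$ and $L^2$ norm $O(2^j)$. Young's inequality gives
\[
\|\phi\|_{L^2}\lesssim\sum_{j\le0}2^j\lesssim1,\qquad
\|\phi*\phi\|_{L^2}\lesssim\sum_{h\le i,j\le0}2^{-|i-j|}\lesssim\ell_M .
\]
The claim follows from Lemma~\ref{prop}(b) and $\lambda^2=uM^2$.
\end{proof}

\subsection{The flow of the self-energy}

\begin{theorem}\label{flow}
There are constants $B,c>0$ such that, for $h^\star\le h\le0$, the self-energy
$\Sigma_h$ exists and is holomorphic in $|u|<c/\ell$ and $(Z,\bare)\in\cD_h$, with
\begin{equation}\label{flowbound}
\|\Delta_h\|_h\le B|u|\,8^h,\qquad \|g_h\Sigma_h\|_h,\ \|\Sigma_hg_h\|_h\le1/2 .
\end{equation}
\end{theorem}

\begin{proof}
Let $\rho_h=R2^h$ and $n_h=\rho_h^{-4}\|U_h\|_{h,\rho_h}$, so that $n_1\le b|u|$.
We prove~\eqref{flowbound} and $n_h\le2b|u|$ by descending induction. We first
fix $R$ large, then $B=8\cdot7^4b^2$, and finally $c$ small. No implicit constant
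depends on $c$. Assume the claims on all scales above $h$, and write
$\Sigma=\Sigma_{h+1}$.

\medskip\noindent
\emph{Step 1: $\|g'\Sigma\|_h,\|\Sigma g'\|_h\le1/4$ for $g'\in\{g_h,g_{h+1}\}$.}
Let a superscript $\circ$ denote the value at $J=0$, $\bare=0$. Then
\[
\Sigma=-J+\sum_{i>h}(\Delta_i-\Delta_i^\circ)+\Sigma^\circ .
\]
The first term contributes at most $1/8$.

For the second, the map $t\mapsto\Delta_i(tJ,t\bare)$ is holomorphic for
$|t|<2^{i-h}$, and is bounded there by $B|u|8^i$ in the norm $\|\cdot\|_h$. The
Schwarz lemma gives $\|\Delta_i-\Delta_i^\circ\|_h\le2B|u|2^h4^i$. The sum over
$i$ therefore contributes $O(|u|)$.

For the third, write $\Sigma^\circ=\Sigma^\circ_j+\sum_{h<i<h_M}\Delta_i^\circ$
with $j=\max\{h+1,h_M\}$. All these kernels are odd by Lemma~\ref{sym}(c), so
they have integral zero. Lemma~\ref{uv} applies on scale $j$, because for $n=1,2$
\begin{equation}\label{cauchyJ}
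|(\Sigma_j+J)^{(n)}|_j\le\sum_{i\ge j}B|u|\,8^i(r2^i)^{-n}\lesssim|u| .
\end{equation}
By Lemma~\ref{prop}(c), the contribution of $\Sigma^\circ$ is at most a constant
times $\ell|u|\bigl(M\ell_M^{1/2}+\sum_{i\le0}4^i\bigr)\lesssim c$. Step 1 follows
for $c$ small.

\medskip\noindent
\emph{Step 2: integration.} By Step 1 and Neumann series, the kernel $G$ of
Lemma~\ref{rec} has the form required in Lemma~\ref{step}, and
$\|\tilde S\|_h\le2b2^{-h}$. Note that $\beta_h/\rho_h=\sqrt b\,2^{h/2}/R$ is small,
and that $\xi:=16^{-h}\|U_{h+1}\|_{h,\rho_{h+1}}\le16R^4n_{h+1}\lesssim|u|$. Use
Lemma~\ref{step} twice, with $\rho=\beta_h$ and with
$\rho=\rho':=\rho_{h+1}-6\beta_h$. Since $U_{h+1}$ has degree at least four, we get
\[
\beta_h^2\|E\|_h\le2(7\beta_h)^4n_{h+1},\qquad
\|U'\|_{h,\rho'}\le(1-\xi)^{-1}\rho_{h+1}^4\,n_{h+1}.
\]

\medskip\noindent
\emph{Step 3: the new self-energy.} The first of these bounds says that
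$\|E\|_h\le\frac12B|u|8^h$. Hence $\|\tilde SE\|_h\lesssim|u|$,
and~\eqref{receq} gives $\|\Delta_h\|_h\le B|u|8^h$. Together with Step 1, this
proves~\eqref{flowbound}.

Moreover $\|\tilde S\Delta_h\|_h$ and $\|\Delta_h\tilde S\|_h$ are at most some
$t\lesssim|u|$, and $(1+t)\rho_h\le\rho'$. Since $U'$ has degree at least four,
\eqref{receq} and~\eqref{subst} give
\[
n_h\le\Bigl(\frac{1+t}{\rho'}\Bigr)^4\|U'\|_{h,\rho'}
\le\frac{(1+t)^4}{1-\xi}\Bigl(1-\frac{3\sqrt b\,2^{h/2}}{R}\Bigr)^{-4}n_{h+1}.
\]
Multiply these inequalities over the scales from $0$ down to $h$. The product of
the factors containing $2^{h/2}/R$ is at most $4/3$ for $R$ large. The product of
the others is $(1+O(|u|))^{O(\ell)}\le3/2$ for $c$ small. Hence $n_h\le2b|u|$.
All the series used converge uniformly, which gives holomorphy.
\end{proof}

\subsection{Infinite volume limit}\label{sec:volume}

Let $|Z^{J,\pm}|\le2$. By Theorem~\ref{flow}, $\hat\Sigma$, $\hat\Gamma$ and their
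momentum derivatives up to order five are bounded uniformly in $L$, for
$|u|<c/\ell$ and $(Z,\bare)\in\cD_{h^\star}$. Take external momenta in the dual
lattice that have modulus at most $2$ and converge as $L\to\infty$. Each Taylor
coefficient in $u$ is a finite sum of Feynman graphs. Each graph is a Riemann sum
of a continuous, compactly supported function of the loop momenta, so it
converges.

By Vitali's theorem and equicontinuity, $\hat\Sigma$ and $\hat\Gamma$ converge for
momenta of modulus at most $2$, together with four derivatives. The limits are
holomorphic in $u$ and in the bare parameters. Since
$|\hat g\hat\Sigma|\le1/2$, \eqref{ident} shows that the
correlations~\eqref{corr} converge. They vanish for larger momenta.

\section{Evaluation of the anomalous gyromagnetic factor}\label{sec:eval}

\subsection{Bounds for \texorpdfstring{$\hat\Gamma$ and $\hat\Sigma$}{the vertex and the self-energy}}

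\begin{lemma}\label{final}
Let $|u|<c/\ell$, $(Z,\bare)\in\cD_{h^\star}$ and $|Z^{J,\pm}|\le2$. In infinite
volume, for $0\le n\le4$,
\begin{gather}
|\hat\Sigma(0)|\lesssim|u|m,\qquad|\partial\hat\Sigma|\lesssim|u|,\qquad
|\partial^2\hat\Sigma|\lesssim|u|\ell_M^{1/2},\qquad
m^n|\partial^n(\hat\Gamma-\gamma_J)|\lesssim|u|,\label{b1}\\
|\hat\Gamma(p',p)-\hat\Gamma(0,0)|\lesssim
|u|\bigl(|p|+|p'|+\min\{1,|p'-p|^2/M^2\}\bigr),\label{b2}\\
m^n|\cN^{(n)}(0)|\lesssim|u|\,m^2\ell^{3/2}.\label{b3}
\end{gather}
\end{lemma}

\begin{proof}
It suffices to prove the bounds for finite $L$. Use~\eqref{dyson} on scale $h_M$
to write
\[
\Sigma_{h^\star}=-J+H+\sum_{i=h^\star}^{h_M}K_i,\qquad H=H_{h_M},\quad
K_{h_M}=F_{h_M},\quad K_i=\Delta_i\ \ (i<h_M).
\]
A momentum derivative costs $\nu_i^{-1}$. So Theorem~\ref{flow} and
Lemma~\ref{uv} give, on $\cD_i$,
\begin{align*}
|\partial^n\hat K_i^{(0)}|&\lesssim|u|2^{(3-n)i},&
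|\partial^n\hat K_i^{(1)}|&\lesssim|u|2^{(2-n)i}&&(i<h_M),\\
|\partial^n\hat K_i^{(0)}|&\lesssim|u|\ell_M^{1/2}M^{2-n},&
|\partial^n\hat K_i^{(1)}|&\lesssim|u|\ell_M^{3/2}M^{2-n}&&(i=h_M).
\end{align*}
Since $H^{(1)}=(\Sigma_{h_M}+J-F_{h_M})^{(1)}$, \eqref{cauchyJ} also gives
$|\partial^n\hat H^{(1)}|\lesssim|u|M^{-n}$.

Two of these bounds can be improved. For $i>h^\star$, both $\hat K_i^{(0)}(0)$ and
$\partial\hat K_i^{(1)}(0,0)$ vanish at $\bare=0$, by Lemma~\ref{sym}(c). The
Schwarz lemma in $\bare$ on $\cD_i$ then multiplies their bounds by $O(m2^{-i})$.
For $i=h^\star$ this factor is of order one, so it may be inserted as well.

Now sum over $i$, using $M\ell_M^{3/2}\lesssim1$ and Lemma~\ref{sym}(b). This
proves~\eqref{b1} and~\eqref{b2}.

For~\eqref{b3}, observe that $\cN$ annihilates the constant vertices
$\gamma^\mu$ and $\gamma^\mu\gamma^5$. By Lemma~\ref{sym}(a) and (b), it follows
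that $\cN(0)=0$, and that $\gamma_J$ and $\hat H^{(1)}$ do not contribute to
$\cN(z)$ for any $z$. For $1\le n\le4$, $\cN^{(n)}(0)$ is thus a fixed linear
combination of the derivatives of order $n$ of $\sum_i\hat K_i^{(1)}$ at zero.
For $i<h_M$ we have
\[
m^n|\partial^n\hat K_i^{(1)}(0,0)|\lesssim|u|m^2 .
\]
This follows from $m\le2^i$ if $n\ge2$, and from the improved bound if $n=1$. For
$i=h_M$ the same holds with an extra factor $\ell_M^{3/2}$. There are $O(\ell)$
scales, which gives~\eqref{b3}.
\end{proof}

\subsection{The bare parameters}\label{sec:bare}

We impose, in infinite volume,
\begin{equation}\label{norm}
\bare+\hat\Sigma(0)=m,\qquad
i\gamma_Z^\mu+\partial_\mu\hat\Sigma(0)=i\gamma^\mu,\qquad
\hat\Gamma^\mu(0,0)=\gamma^\mu .
\end{equation}
By Lemma~\ref{sym}(a) and~\eqref{b1}, the first two equations take the form
$y=(1,1,1,1)+\Phi(y,u)$ for $y=(Z^\pm,m^\pm/m)$. Here $\Phi$ is holomorphic and
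$O(|u|)$ on the polydisc of radius $1/4$. After decreasing $c$, Cauchy's estimate
makes the right side a contraction of the polydisc of radius $1/8$. The third
equation is linear in $Z^{J,\pm}$, with matrix $1+O(|u|)$. So~\eqref{norm} has a
solution that is holomorphic in $|u|<c/\ell$. It is real for real $u$, and it
takes the free values at $u=0$.

With this choice, \eqref{b2} is~\eqref{Gsharp}. For $|k|\le1$, Taylor's formula
gives $\hat S(k)^{-1}=i\slashed k+m+O(|u|\ell_M^{1/2}k^2)$, and
$|u|\ell_M^{1/2}\le c$. This proves~\eqref{Ssharp} for such $k$. For $|k|\ge1$,
\eqref{Ssharp} follows from $|\hat S|\le2|\hat g|$.

Finally, $\cQ(0)=24$, and $m^n|\cQ^{(n)}(0)|\lesssim1$ by~\eqref{b1}. Hence
$\rgyr$ is holomorphic in $|u|<c/\ell$, and $|\rgyr|\lesssim|u|m^2\ell^{3/2}$
by~\eqref{b3}. The Schwarz lemma applied to $\rgyr/u$ yields
\begin{equation}\label{second}
\rgyr=\gyr_1+O\bigl(|u|^2m^2\ell^{5/2}\bigr),
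\end{equation}
where $\gyr_1$ is the term of first order in $\lambda^2$.

\subsection{The lowest order}

By~\eqref{dyson}, to first order $\hat\Gamma^\mu-\gamma^\mu_J$ is the sum of
\begin{gather}
\lambda^2\hat v(p'-p)\,\Upsilon^\nu\int\frac{d^4q}{(2\pi)^4}
\tr\bigl[\Upsilon^\nu\hat g(q+p'-p)\gamma^\mu\hat g(q)\bigr]\label{bubble}\\
\text{and}\qquad-\lambda^2\int\frac{d^4k}{(2\pi)^4}\,\hat v(k)\,
\Upsilon^\nu\hat g(q')\gamma^\mu\hat g(q)\Upsilon^\nu,\qquad
q=p-k,\quad q'=p'-k,\label{triangle}
\end{gather}
with the free parameters in $\hat g$. As in the proof of Lemma~\ref{final}, $\cN$
annihilates $\gamma_J$ and~\eqref{bubble}. In~\eqref{triangle}, the scalar factors
of the two propagators form a symmetric function of $q,q'$, so
$\partial_{p'}-\partial_p$ kills them at $p'=p$. The matrix factor is
\begin{multline*}
\Upsilon^\nu(m-i\slashed q')\gamma^\mu(m-i\slashed q)\Upsilon^\nu\\
=2(\slashed q\gamma^\mu\slashed q'-m^2\gamma^\mu)(1+\kappa^2-2\kappa\gamma^5)
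-4im(1-\kappa^2)(q+q')^\mu .
\end{multline*}
Write $q=(q_0,\mathbf q)$. Taking traces,
\[
\cN[\slashed q\gamma^\mu\slashed q']=-48\bigl(zq_0+q_0^2-\tfrac13\mathbf q^2\bigr),
\qquad\cN[\slashed q\gamma^\mu\slashed q'\gamma^5]=0,\qquad
\cN[(q+q')^\mu]=-48q_0 .
\]
Since $\cQ=24$ at order zero, the first order of $\mathcal A(z)$ is
\[
4\lambda^2\int\frac{d^4q}{(2\pi)^4}\,
\frac{\chi_0(q)^2\,\hat v(q-p_z)}{(q^2+m^2)^2}
\Bigl[(1+\kappa^2)\bigl(zq_0+q_0^2-\tfrac13\mathbf q^2\bigr)
-2im(1-\kappa^2)q_0\Bigr].
\]

We expand directly in $z$. Terms odd in $q$ integrate to zero, and
$|\partial^n\hat v(q)|\lesssim(q^2+M^2)^{-1-n/2}$. So the coefficients of $z^3$ and
$z^4$ are $O(\lambda^2m/M^4)$ and $O(\lambda^2/M^4)$. For the lower coefficients,
put $t=q^2$ and $\hat v(q)=f(t)$, so that
\[
\hat v(q-p_z)=f+(z^2-2zq_0)f'+2z^2q_0^2f''+O(z^3).
\]
The spherical averages of $q_0^2$, of $q_0^2-\frac13\mathbf q^2$ and of their
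product are $t/4$, $0$ and $t^2/12$. Setting $z=im$, we find
\[
\gyr_1=\frac{\lambda^2m^2}{4\pi^2}\int_0^\infty dt\,\frac{\chi_0^2\,t^2}{(t+m^2)^2}
\Bigl[-\frac{1-3\kappa^2}{2}f'-\frac{1+\kappa^2}{6}\,tf''\Bigr]
+O\Bigl(\frac{\lambda^2m^4}{M^4}\Bigr).
\]
Replacing $\chi_0$ by $1$, also inside $f$, affects only $t\ge1$ and changes the
integral by $O(1)$. Using
$t^2(t+m^2)^{-2}=1-2m^2(t+m^2)^{-1}+m^4(t+m^2)^{-2}$, we have
\begin{align*}
\int_0^\infty\frac{t^2\,dt}{(t+m^2)^2(t+M^2)^2}
&=\frac1{M^2}\Bigl[1-2\frac{m^2}{M^2}\log\frac{M^2}{m^2}
+O\Bigl(\frac{m^2}{M^2}\Bigr)\Bigr],\\
\int_0^\infty\frac{2t^3\,dt}{(t+m^2)^2(t+M^2)^3}
&=\frac1{M^2}\Bigl[1+O\Bigl(\frac{m^2}{M^2}\Bigr)\Bigr].
\end{align*}
As $\frac{1-3\kappa^2}2-\frac{1+\kappa^2}6=\frac{1-5\kappa^2}3$, we conclude that
\begin{equation}\label{first}
\gyr_1=\frac{m^2}{M^2}\frac{\lambda^2}{4\pi^2}\Bigl[\frac{1-5\kappa^2}{3}
-(1-3\kappa^2)\frac{m^2}{M^2}\log\frac{M^2}{m^2}
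+O\Bigl(\frac{m^2}{M^2}+M^2\Bigr)\Bigr].
\end{equation}

\subsection{Proof of Theorems~\ref{main} and~\ref{sharp}}

The limit $L\to\infty$ was taken in Section~\ref{sec:volume}, and
\eqref{Ssharp} and~\eqref{Gsharp} were proved in Section~\ref{sec:bare}. Since
$um^2=\lambda^2m^2/M^2$, formulas~\eqref{second} and~\eqref{first}
give~\eqref{asharp}. This proves Theorem~\ref{sharp}.

For Theorem~\ref{main}, put
\[
\eta=\frac{3(1-3\kappa^2)}{1-5\kappa^2}\,\frac{m^2}{M^2}\log\frac{M^2}{m^2}
=O(m/M).
\]
We have $\ell\le2\log(M/m)\log(\Lambda/M)$, and the product of these two
logarithms exceeds $1$. So if $C_0$ is large, Theorem~\ref{sharp} applies to the
coupling $e^\eta\lambda^2$. Take the bare parameters that it provides, multiply
$Z^\pm$ and $m^\pm$ by $e^{-\eta/2}$, and keep $Z^{J,\pm}$.

After a rescaling of $\psi$, the model with these parameters and coupling
$\lambda^2$ becomes the model of Theorem~\ref{sharp} with coupling
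$e^\eta\lambda^2$. The two models have the same $\hat\Gamma$, and their two-point
functions differ by the factor $e^{\eta/2}=1+O(m/M)$. By~\eqref{Ssharp}
and~\eqref{Gsharp}, the errors in~\eqref{RC} are $O(\min\{1,P/M\})$; for
$|k|\ge2\Lambda$ this holds because $\hat S=0$. By~\eqref{asharp},
\[
\rgyr=\jw\,e^\eta\Bigl[1-\eta
+O\Bigl(\frac{m^2}{M^2}+\frac{M^2}{\Lambda^2}+u\,\ell^{5/2}\Bigr)\Bigr].
\]
Finally $e^\eta(1-\eta)=1+O(m^2/M^2)$ and
$\ell^{5/2}\lesssim\log^4(M/m)\log^4(\Lambda/M)$, which gives~\eqref{Rbound}.
\qed

\begin{rmk}\label{optimal}
Let $M=20m$ and $M/\Lambda\to0$, and let $u$ be a small multiple of $\ell^{-2}$,
as Theorem~\ref{main} permits. Suppose that~\eqref{RC} held with a fixed $\theta$
and a fixed constant, for some bare parameters with
$(Z,\bare)\in\cD_{h^\star}$. By~\eqref{b1}, these parameters would tend to their
free values. By~\eqref{b1} and the Schwarz lemma, $\hat\Gamma$ differs from its
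expansion to first order by $O(u^2\ell)=o(u)$. The
triangle~\eqref{triangle} is $O(\lambda^2\ell)=o(u)$. For $|p'-p|\le M$, the
loop~\eqref{bubble} equals
\[
u\,\frac{M^2}{|p'-p|^2+M^2}\,\bigl(c_\chi\Upsilon^\mu+o(1)\bigr),\qquad
c_\chi=2\int\frac{d^4q}{(2\pi)^4}\frac{\chi_0(q)^2}{q^2}>0 .
\]
So for $|k|=M$ the difference $\hat\Gamma(k,0)-\hat\Gamma(0,0)$ is of order
$\log^{-2}(\Lambda/M)$. It is not $O((M/\Lambda)^\theta)$, a contradiction.
\end{rmk}

\appendix
\section{Proof of Lemma~\ref{sym}}\label{app}

The kernels in question are determined by $g_h$ and $V$, so they inherit every
symmetry of these.

The rotations of the lattice act on spinors by matrices that commute with
$\gamma^5$. Under them $\gamma_Z^\mu$, $\gamma_J^\mu$ and $\Upsilon^\mu$ are
vectors, and $\bare$ is a scalar. The group contains $-1$, so invariant tensors
of odd rank vanish. It acts irreducibly on $\mathbb C^4$, so invariant tensors of
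rank two are multiples of $\delta^{\mu\nu}$. Expanding in the basis
$1,\gamma^5,\gamma^\mu,\gamma^\mu\gamma^5,[\gamma^\mu,\gamma^\nu]$ gives the
structures in (a). For real parameters, complex conjugation acts on $\gamma^\mu$,
$\gamma^5$ and $g_h(x)$ as conjugation by $\diag(\sigma_2,\sigma_2)$. It then acts
in the same way on the kernels in position space, so the coefficients are real.

At $J=0$, $\langle j^\nu\rangle$ is an invariant vector and hence vanishes. Since
$H$ is supported on $x=y$, we have
$\hat H^{(1)\mu}=\Upsilon^\nu\Pi^{\nu\mu}(p'-p)$ with scalar functions
$\Pi^{\nu\mu}$. The rotation $-1$ shows that these are even. This proves (b).

If $\bare=0$, then $g_h$ is odd. The covariance, $V$ and $\psi^+J\psi^-$ are
therefore invariant under
\[
\psi^-(x)\to\psi^-(-x),\qquad\psi^+(x)\to-\psi^+(-x),\qquad J(x)\to-J(-x).
\]
So is $\psi^+K\psi^-$, which means that $K^{(n)}$ has parity $(-1)^{n+1}$. This
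proves (c). \qed

\end{document}
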